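# Retrodirective Cooperation Achieves Linear Capacity Scaling in Non-Planar Ad Hoc Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** $n$ single-antenna nodes, spread over a surface at constant density, exchange messages in pairs through free space. Nothing fades or moves, wavelength and power are fixed, and the phase of each channel is determined by its length. When the surface is a plane, physics is known to limit the total throughput to order $\sqrt n$, up to logarithmic factors. We show that this limit is special to the plane. On a sphere, in a bowl, or on any other connected non-planar analytic surface, the capacity is $\Theta(n)$. Every source gets a rate bounded away from zero, for every pairing and every evenly spread placement. No factor $n^{\epsilon}$ or $\log n$ is lost, and each bit makes a bounded number of hops. The scheme has no hierarchy. Neighboring nodes cooperate through distant ones, which act as a phase-conjugating mirror. By reflecting twice and reordering time slots in between, all clusters program the same mirror at once, each in its own way.

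## I. Introduction

Can a wireless network grow without reducing the rate of its users? Gupta and Kumar [1] showed that multihop routing cannot, since its total throughput is of order at most $\sqrt n$. Özgür, Lévêque and Tse [2] showed that cooperation changes the picture. When the channel phases are independent and random, their hierarchical scheme achieves $n^{1-\epsilon}$ for every $\epsilon>0$.

Two obstacles have since separated that result from a positive answer. The first is that the hierarchy pays a constant factor at each level. With the number of levels optimized, its per-node rate is still $\exp(-\Theta(\sqrt{\log n}))$ [3]; see also [4], [5]. Ergodic interference alignment does give a constant rate [6], [7], but it needs fast fading to supply matching pairs of channel matrices.

The second obstacle is physical. Actual phases are functions of the node positions. Franceschetti, Migliore and Minero [8] proved that, at fixed wavelength and density, a planar network is limited to order $\sqrt n$ up to logarithmic factors, whatever the scheme. Throughput $n^{1-\epsilon}$ can be recovered by letting the wavelength shrink with $n$ [9], [10]. At fixed wavelength and density, the plane allows essentially nothing beyond multihop.

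This paper overcomes both obstacles when the nodes lie on a surface that is not flat. The channel is the static free-space channel, and the wavelength, density and power are fixed. We prove that

$$\text{total capacity}=\Theta(n)$$

on every connected non-planar analytic surface, and on a broad class of smooth ones. To our knowledge, this is the first exactly linear scaling law for a static network with physical phases and arbitrary pairings. We know of no earlier scheme shown to beat multihop on these networks.

It is classical that two facing surfaces of area $n$, at distance $\sqrt n$, are coupled by order $n$ spatial modes [11], [12]. The difficulty is to use these modes with nodes that have one antenna each. In [2], nodes form arrays by communicating with their neighbors. But a small piece of a smooth surface is nearly flat, so those local links are the ones that lack modes.

We therefore use no local links. Nodes reach their neighbors by bouncing signals off a distant part of the network. The distant nodes conjugate and retransmit what they hear, which sends each signal back toward its origin. A suitable pattern of phases across this mirror shifts the returning signal onto a neighbor. Different clusters need different patterns, however, and the mirror hears only the sum of their signals.

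The solution is to reflect twice. The mirror cycles through a group of patterns. A cluster that needs the pattern $\phi$ stores the signal that came back under the pattern $f$, and resends it when the mirror shows $\phi f^{-1}$. The two reflections together apply $\phi$. Each cluster thus chooses its own pattern merely by ordering its time slots.

Several ingredients have precedents. Phase conjugation is the principle of retrodirective arrays [13]. Haddad and Lévêque [14] used back-and-forth beamforming between paired clusters to broadcast in planar networks, and theirs is the closest scheme we know. The low rank of the channel between small distant clusters underlies butterfly algorithms [15]. Splitting a request into two shares, each uniformly distributed, comes from private information retrieval [16], and cancelling an uncontrolled register recalls [17]. Pairing time slots is the idea of [6], although here the channel never changes. The three-phase use of virtual arrays is from [2], and routing through evenly loaded intermediaries is from [18].

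Section II gives the model. Section III states the main result and derives it from two lemmas, which are proved in Section IV. Section V identifies the surfaces covered and treats random placements. Section VI discusses scope and limitations, and Section VII concludes.

## II. Model

Let $\Sigma$ be a compact subset of a smooth embedded surface in $\mathbb R^3$. It contains the origin and has diameter $D$. The network of size $L$ has $n$ nodes on the dilated surface $L\Sigma$, and we identify a node with its position. The placement is arbitrary, subject to two conditions with fixed constants $\rho,c_0>0$:

- **(P1)** Any two nodes are at distance at least $\rho$.
- **(P2)** Every ball centered on $L\Sigma$, with radius $t\in[L^{1/4},L]$, contains at least $c_0t^2$ nodes.

Finitely many bi-Lipschitz charts cover $\Sigma$. So by (P1), a ball of radius $t$ contains $O(1+t^2)$ nodes. In particular $n=\Theta(L^2)$.

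With $k=2\pi/\lambda$ for a fixed wavelength $\lambda$, the gain from node $p$ to node $q$ is

$$H_{qp}=\sqrt G\;\frac{e^{-jk|p-q|}}{|p-q|}. \tag{1}$$

At time $m$, node $q$ receives

$$Y_q[m]=\sum_{p\ne q}H_{qp}X_p[m]+Z_q[m],$$

where the noises are independent $\mathcal{CN}(0,N_0)$ variables. Each node has average power at most $P$, and all positions are known. A permutation pairs sources with destinations. If every pair has rate $R(n)$, the total throughput is $T(n)=nR(n)$.

Two distinct points of $\Sigma$ **face each other** if the line through them is tangent to the surface at neither point. We call $\Sigma$ **self-facing** if any two of its points are joined by a finite chain, of positive length, in which consecutive points face each other.

Some comments are useful at this stage.

- Equation (1) is the free-space model of [9], [10]. It involves no randomness. The separation $\rho$ may be any multiple of $\lambda$, so all nodes can be in each other's far field.
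- On a sphere or a strictly convex bowl, any two distinct points face each other. Two parallel discs in different planes form a self-facing set. In a single plane, no two points face each other.
- Signals travel along chords. In a bowl these pass through open air. A sphere should be pictured as a hollow shell of nodes.

Throughout, $c$, $C$ and the constants in $O(\cdot)$ depend only on $\Sigma,\rho,c_0,\lambda,G,P,N_0$, and $L$ is sufficiently large. Logarithms are natural.

## III. Main Result

We begin with the limit on what any scheme can do.

**Theorem 3.1.** *Under a uniformly random pairing, $T(n)\le K'n$ with probability tending to one, for a constant $K'$.*

*Proof.* Cut the network by the plane on which coordinate $i\in\{1,2,3\}$ equals $t\in[-DL,DL]$. Let $H$ be the channel matrix across the cut and $F_{i,t}$ its Frobenius norm. By the cut-set bound [19], the rate crossing in either direction is at most

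$$\max_{Q\succeq0,\ \operatorname{tr}Q\le nP}\log\det(I+HQH^*/N_0)\le F_{i,t}\sqrt{nP/N_0}.$$

To see the inequality, apply $\log(1+s^2)\le s$ to the singular values of $HQ^{1/2}/\sqrt{N_0}$. The sum of the singular values of a product is at most the product of the Frobenius norms.

The cuts separating $p$ from $q$ have total measure $\|p-q\|_1$, which lies between $|p-q|$ and $\sqrt3|p-q|$. Summing over dyadic shells gives $\sum_{q\ne p}|p-q|^{-1}\le CL$. Hence

$$\sum_i\int F_{i,t}^2\,dt\le C\sum_{p\ne q}\frac1{|p-q|}\le CnL.$$

Integrate the cut-set bound and apply Cauchy–Schwarz. Any achievable rates $R_{pq}$ satisfy

$$\sum_{p,q}R_{pq}\,|p-q|\le CnL. \tag{2}$$

Choose $c$ so that each node has at most $n/16$ nodes within distance $cL$. A given set of $\lceil n/2\rceil$ sources all have such nearby destinations with probability at most $8^{-n/2}$. There are at most $2^n$ such sets. So with probability at least $1-2^{-n/2}$, half of the pairs are at distance more than $cL$. Then (2) gives $R(n)\le C$. $\square$

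Our main result is that this bound is attained up to a constant.

**Theorem 3.2.** *Let $\Sigma$ be self-facing. There is a constant $K_1>0$ such that, for all large $L$ and every placement satisfying (P1) and (P2), the following holds. Any traffic in which each node sends and receives a total rate of at most $K_1$ is achievable. In particular,*

$$T(n)\ge K_1\,n$$

*is achievable for every pairing.*

The first ingredient controls all interference in the scheme. It is proved in Appendix I.

**Lemma 3.1.** *Let $x,y\in\Sigma$ face each other. There are constants $K$ and $0<\delta\le\min(1,|x-y|/40)$ with the following property. The channel matrix between the nodes within $2\delta L$ of $Lx$ and the nodes within $2\delta L$ of $Ly$ has spectral norm at most $K$.*

**Patches.** For each $x\in\Sigma$, fix a chain of facing points from $x$ to the origin. Let $\delta_x$ be the smallest radius that Lemma 3.1 gives along this chain. Choose finitely many points $x$ whose open balls $B(x,\delta_x)$ cover $\Sigma$, and keep only their chains.

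In each retained chain, surround the first point $x$ by the ball of radius $\delta_x$. Surround every later point by the ball of radius $\min_x\delta_x$, the minimum being over the retained chains. These balls are the *patches*. All chains end in the same patch, which we call the *hub*. Consecutive patches of a chain, taken in either order, form a *facing pair*.

This finite system does not depend on $L$. So one constant $K$ serves for all facing pairs, and the two node sets of Lemma 3.1 are always at distance at least $d_0L$, for a constant $d_0>0$.

**Clusters.** Fix $\epsilon>0$ with $2k\epsilon^2/d_0\le0.2$. Take a maximal set of nodes with mutual distances at least $\epsilon\sqrt L$, and call them *centers*. Assign every node to its nearest center. The resulting groups are the *clusters*.

A cluster lies within $\epsilon\sqrt L$ of its center and includes every node within $\epsilon\sqrt L/3$ of it. By (P1) and (P2), each cluster has between $cL$ and $CL$ nodes.

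A cluster *belongs* to the patch $B(x,\delta)$ if its center lies in $B(Lx,\delta L)$. Its nodes then lie in $B(Lx,2\delta L)$. Every cluster belongs to the first patch of some chain. By (P2), applied to $B(Lx,\delta L/2)$, each patch has between $cL$ and $CL$ clusters.

In the next two lemmas, "can be delivered" means that for the given network, the error probability tends to zero as $B\to\infty$. The first of them is the key step.

**Lemma 3.2.** *Consider traffic in which each source is in the same cluster as its destination, and no node sends or receives more than $B$ bits. It can be delivered throughout the network in $O(B)$ channel uses.*

Here is the count behind it. Let $p,p'$ be nodes of a cluster $a$, and let $b$ be a cluster of a facing patch. Consider the four-hop paths

$$p\to q\to w\to q'\to p',\qquad q,q'\in b,\quad w\in a,$$

along which the relays conjugate the signal. Each path has amplitude of order $L^{-4}$. There are order $L$ choices for each of $b,q,w,q'$, and hence order $L^4$ paths.

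Up to a small error, the phase of a path depends only on $p'-p$ and on the direction from $a$ to $b$. Once this phase is removed, the paths add up to a gain of order one. Meanwhile, Lemma 3.1 keeps the interference of order one. The two reflections remove the phase for all clusters $a$ at once.

Lemma 3.2 lets each cluster act as an antenna array, which yields the second lemma.

**Lemma 3.3.** *Let $(U,V)$ be a facing pair. Suppose that for every cluster $a$ of $U$ and every cluster $b$ of $V$, at most $B$ bits must go from nodes of $a$ to nodes of $b$. Suppose also that no node sends or receives more than $B$ bits. This traffic can be delivered in $O(B)$ channel uses.*

*Proof of Theorem 3.2.* Let each node send and receive at most $B$ bits. Give each cluster a chain whose first patch it belongs to. A message follows the chain of its source's cluster to the hub. It then follows the chain of its destination's cluster backward.

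Split the message equally among all choices of one cluster in each intermediate patch. Within an intermediate cluster, store the bits evenly on the nodes. The loads are as follows.

- On the first step, a cluster originates $O(LB)$ bits and divides them among at least $cL$ clusters.
- On an intermediate step, at most $nB$ bits are divided evenly among at least $c^2L^2$ pairs of clusters.
- The last step is symmetric to the first.

So on each step, each pair of clusters carries $O(B)$ bits. An intermediate cluster holds $O(nB/L)$ bits, which is $O(B)$ per node. Lemma 3.3 therefore completes the step in $O(B)$ channel uses.

There are boundedly many pairs of chains, each of bounded length. The whole traffic is thus delivered in $O(B)$ channel uses. $\square$

## IV. Detailed Description and Performance Analysis

Fix a facing pair $(U,V)$. Let $H$ be the channel matrix from the clusters of $U$ to those of $V$. The reverse channel is $H^T$, and $\|H\|\le K$. All other nodes are silent while this pair operates. We write $a,a'$ for clusters of $U$, and $b,b'$ for clusters of $V$. The coordinate projections onto $a$ and $b$ are $\Pi_a$ and $\Pi_b$.

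Let $p_a$ and $q_b$ be the centers, and put $e_{ab}=(q_b-p_a)/|q_b-p_a|$. For vectors $z\ne0$ and $v$,

$$0\le|z+v|-|z|-\frac{z\cdot v}{|z|}\le\frac{|v|^2}{2|z|}.$$

Take $z=q_b-p_a$ and $v=(q-q_b)-(p-p_a)$. By the choice of $\epsilon$, for $p\in a$ and $q\in b$,

$$H_{qp}=|H_{qp}|\;e^{-jk|q_b-p_a|}\;e^{-jk\,e_{ab}\cdot(q-q_b)}\;e^{jk\,e_{ab}\cdot(p-p_a)}\;e^{-j\eta_{qp}}, \tag{3}$$

where $0\le\eta_{qp}\le0.2$ and $|H_{qp}|\ge\sqrt G/(DL)$.

Rates are estimated with the following standard bound. If $s$ is circularly symmetric Gaussian and $y$ is any complex random variable of finite, nonzero power, then

$$I(s;y)\ge\frac{|\mathbb E[y\bar s]|^2}{\mathbb E|s|^2\,\mathbb E|y|^2}. \tag{4}$$

Indeed, call the right side $r$. The best linear estimate of $s$ from $y$ has mean square error $(1-r)\mathbb E|s|^2$. Hence $I(s;y)\ge-\log(1-r)\ge r$.

Each stream below uses its own i.i.d. Gaussian codebook and treats the other streams as noise. The usual random coding argument then achieves the rates (4) simultaneously [19]. Codebooks are drawn afresh for each step. Averaged over them, the error probability does not depend on the message values, so steps can be concatenated.

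All transmissions have mean power at most $P$. If the network idles half of the time, the law of large numbers shows that the power budgets are met with probability tending to one. A node that exhausts its budget stops transmitting. The codebooks and any other randomness can be fixed at the end.

### A. Cooperation through a distant mirror

**Lemma 4.1.** *For each cluster $a$ of $U$, choose a vector $\tau_a$ with $|\tau_a|\le2\epsilon\sqrt L$. Choose also a set of source-destination pairs $(p,p')$ in $a$, with distinct sources, such that*

$$|p'-p-\tau_a|\le0.2/k.$$

*All these pairs, in all clusters of $U$, can communicate simultaneously at a rate $c>0$.*

*Proof.* A *pattern* is a vector $f=(f_b)$ of unit complex numbers, indexed by the clusters of $V$. Write $D_f=\sum_bf_b\Pi_b$. We use a finite group $\mathcal F$ of patterns, under entrywise multiplication, with two properties:

- **(M1)** For $b\ne b'$, the average of $f_b\bar f_{b'}$ over $f\in\mathcal F$ is zero.
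- **(M2)** For each $a$ there is $\phi_a\in\mathcal F$ whose entry $\phi_{ab}$ is within angle $\pi/8$ of $\exp(jk\,e_{ab}\cdot\tau_a)$, for every $b$.

The group of all vectors of eighth roots of unity has both properties. Appendix II gives a much smaller group.

Let $\sigma=(\sigma_a)$ run through the rows of a Fourier matrix with unit-modulus entries, whose columns are indexed by the clusters of $U$. For $a\ne a'$, the average of $\bar\sigma_a\sigma_{a'}$ is zero. Put

$$P_r=K^2P+N_0,\qquad \beta=\sqrt{P/P_r}.$$

For each $\sigma$, the network runs a frame of $4|\mathcal F|$ channel uses.

**First reflection.** For each $f\in\mathcal F$, every source $p$ sends a fresh symbol $x_p(f)\sim\mathcal{CN}(0,P)$. Every node of $b$ multiplies its observation by $\beta f_b$, conjugates it, and transmits it. The nodes of $U$ conjugate what they receive. They now hold

$$u(f)=\beta H^*D_fH\,x(f)+\text{noise}.$$

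**Reordering.** Every node $w$ of cluster $a$ prepares the symbols

$$x'_w(g)=\beta\,\sigma_a\,u_w(\phi_a\bar g),\qquad g\in\mathcal F.$$

This only permutes and scales the node's own observations.

**Second reflection.** For each $g\in\mathcal F$, the nodes of $U$ send $x'(g)$, and the nodes of $V$ reflect it with the pattern $g$. After conjugation, the nodes of $U$ hold

$$u'(g)=\beta H^*D_gH\,x'(g)+\text{noise}.$$

For a pair $(p,p')$ in $a$, the destination takes $y=\bar\sigma_a\,u'_{p'}(\phi_a\bar f)$ as its observation of $x_p(f)$.

*Powers.* Stack the signals of one hop over all nodes and all patterns. Suppose the transmitted vector has covariance at most $PI$. Since $\|H\|=\|H^T\|\le K$, the received vector has covariance at most $P_rI$. Conjugation, multiplication by phases and reordering preserve this bound. Multiplication by $\beta$ brings it back to $PI$. By induction over the four hops, every node transmits with mean power at most $P$, and $\mathbb E|y|^2\le P_r$.

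*Useful gain.* In the slot $g=\phi_a\bar f$, cluster $a'$ forwards what it stored under the pattern $\phi_{a'}\bar\phi_af$. This involves $x(f)$ only if $\phi_{a'}=\phi_a$. The coefficient of $x_p(f)$ in $y$ is therefore

$$\gamma(f,\sigma)=\beta^3\sum_{a':\,\phi_{a'}=\phi_a}\bar\sigma_a\sigma_{a'}\,\big(H^*D_{\phi_a\bar f}H\,\Pi_{a'}\,H^*D_fH\big)_{p'p}.$$

Averaging over $\sigma$ leaves only $a'=a$. By (M1), averaging over $f$ leaves only the terms in which both reflections use the same cluster $b$. The average gain is thus

$$\gamma_0=\beta^3\sum_b\ \sum_{q,q'\in b}\ \sum_{w\in a}\phi_{ab}\;\overline{H_{q'p'}}\,H_{q'w}\,\overline{H_{qw}}\,H_{qp}. \tag{5}$$

Substitute (3) into the product of the four gains. The phases involving $q$, $q'$, $w$ and $|q_b-p_a|$ cancel. What remains is

$$-k\,e_{ab}\cdot(p'-p)+\eta_{q'p'}-\eta_{q'w}+\eta_{qw}-\eta_{qp}.$$

By (M2) and the condition on $p'-p$, every term of (5) has an argument of modulus at most

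$$\pi/8+0.2+0.4<\pi/3.$$

Each term therefore has real part at least $\tfrac12G^2(DL)^{-4}$. There are at least $cL^4$ terms, so $|\gamma_0|\ge c$.

*Rate.* Regard each value of $(f,\sigma)$ as a separate stream for the pair, coded across repetitions of the frames. By (4), this stream carries at least $P|\gamma(f,\sigma)|^2/P_r$ nats per symbol. By Jensen's inequality, the pair's rate per channel use is at least

$$\frac{P}{4P_r}\operatorname*{avg}_{f,\sigma}|\gamma(f,\sigma)|^2\ \ge\ \frac{P\,|\gamma_0|^2}{4P_r}\ \ge\ c.\qquad\square$$

*Proof of Lemma 3.2.* Since the surface is smooth, the distance from $y\in\Sigma$ to the tangent plane at $x\in\Sigma$ is at most $C|x-y|^2$. A cluster therefore lies within a bounded distance of the tangent plane at its center. Its difference vectors $p'-p$ lie in a cylinder of radius $2\epsilon\sqrt L$ and bounded height.

Partition these vectors into $O(L)$ classes, each of diameter less than $\min(\rho,0.2/k)$. By (P1), a source has at most one destination whose difference vector is in a given class.

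Run $O(L)$ sessions of Lemma 4.1. In each session, every cluster serves one of its classes and takes $\tau_a$ from that class. Time-share also among the first patches of the finitely many chains. Every ordered pair of nodes in a common cluster now has a link of rate $c/L$, and these rates hold simultaneously.

Finally, send each message in two steps, splitting it equally among all nodes of its cluster $a$. In either step, a link carries at most $B/|a|=O(B/L)$ bits. This takes $O(B)$ channel uses. $\square$

### B. Simultaneous beamforming

*Proof of Lemma 3.3.* Let $H_{ba}$ be the block of $H$ from $a$ to $b$. Let $\mu_{ab}$ be its largest singular value, with unit singular vectors $u_{ab}$ on $a$ and $v_{ab}$ on $b$.

By (3), multiplying the rows and columns of $H_{ba}$ by suitable phases puts the arguments of all entries in $[-0.2,0]$. Testing on constant vectors gives

$$\mu_{ab}\ge\frac{\sqrt{G\,|a|\,|b|}}{2DL}\ge\mu,$$

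for a constant $\mu>0$. For a vector $x$ supported on $a$,

$$\mu^2\sum_b|u_{ab}^*x|^2\le\sum_b|v_{ab}^*H_{ba}x|^2\le\|Hx\|^2\le K^2\|x\|^2.$$

Consequently

$$\sum_bu_{ab}u_{ab}^*\preceq(K/\mu)^2I. \tag{6}$$

We first describe one channel use, as if each cluster were a single device. Take independent symbols $s_{ab}\sim\mathcal{CN}(0,P_1)$ with $P_1=P\mu^2/(2K^2)$. Cluster $a$ forms $\sum_bu_{ab}s_{ab}$. By (6), the covariance of these signals is at most $(P/2)I$.

Round each real coordinate to one of the two nearest multiples of $\sqrt P$, independently and without bias. The rounding errors are uncorrelated with each other and with all earlier variables. They have variance at most $P/2$ per complex coordinate. The rounded vector therefore has covariance at most $PI$, and it is transmitted.

The nodes of $V$ round their observations in the same way. From its rounded vector $\hat y_b$, cluster $b$ computes $y_{ab}=v_{ab}^*\hat y_b$. Then

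$$\mathbb E[y_{ab}\bar s_{ab}]=P_1\mu_{ab},\qquad \mathbb E|y_{ab}|^2\le K^2P+N_0+P/2.$$

By (4), all pairs $(a,b)$ have a constant rate simultaneously.

Each rounded coordinate is $\sqrt P$ times an integer of bounded second moment. A prefix code describes it with a bounded expected number of bits. So $O(\ell)$ bits suffice for $\ell$ samples, with probability tending to one as $\ell\to\infty$.

It remains to spread the computation over the nodes. Cut each cluster-to-cluster message into $\lceil L\rceil$ pieces. Piece $i$ is sent in block $i$, with a codeword of length $\ell=O(B/L)$. In every cluster, assign the blocks evenly to the nodes, and call the node assigned to a block its *processor*. Each node processes $O(1)$ blocks.

**Phase 1: Preparing the arrays.** Each cluster of $U$ sends the pieces of each block to that block's processor. The processor encodes them, computes the rounded transmit samples, and sends every node its own samples. A processor receives $O(B)$ bits and sends $O(L\ell)=O(B)$ bits. Every node receives $O(L\ell)$ bits of samples. By Lemma 3.2, the phase takes $O(B)$ channel uses.

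**Phase 2: Long-range transmission.** All clusters of $U$ transmit together, one block after another. This takes $\lceil L\rceil\ell=O(B)$ channel uses.

**Phase 3: Decoding.** Each node of $V$ sends its rounded observations of each block to that block's processor. The processor computes the $y_{ab}$, decodes, and forwards the bits to their recipients. Again every node sends and receives $O(B)$ bits, so Lemma 3.2 completes the phase in $O(B)$ channel uses. $\square$

## V. Analytic Surfaces and Random Placements

### A. Every non-planar analytic surface has linear capacity

**Theorem 5.1.** *Let $\Sigma$ be a compact subset, with nonempty relative interior, of a connected embedded real-analytic surface that is not contained in a plane. Then $\Sigma$ is self-facing. Hence, under (P1) and (P2), its capacity for a random pairing is $\Theta(n)$ with probability tending to one.*

*Proof.* Fix $x\in\Sigma$, and let $\nu_y$ be a unit normal at $y$. The point $y$ faces $x$ when both of the analytic functions

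$$g_1(y)=\nu_x\cdot(y-x),\qquad g_2(y)=\big(\nu_y\cdot(y-x)\big)^2$$

are nonzero. The function $g_1$ does not vanish identically, because the surface is not planar.

Suppose $g_2$ vanishes identically. Near $x$, write the surface as a graph $z=h(s)$ over its tangent plane, with $h(0)=0$ and $\nabla h(0)=0$. The equation $g_2=0$ reads $s\cdot\nabla h=h$. Comparing Taylor coefficients gives $h=0$. Then $g_1$ vanishes near $x$, and hence everywhere, which is a contradiction.

The points that face $x$ thus form an open dense subset of the surface. So any two points of $\Sigma$ both face some interior point of $\Sigma$. Theorems 3.1 and 3.2 give the last assertion. $\square$

### B. Random placements

Independent uniform placement puts some nodes closer together than a wavelength, where (1) is not a valid model. We leave a small fraction of the nodes unserved.

**Theorem 5.2.** *Let $\Sigma$ be self-facing. Suppose that $\Sigma\cap B(x,t)$ has area at least $ct^2$ for all $x\in\Sigma$ and $t\le1$. Place $n$ nodes independently and uniformly on $\sqrt n\,\Sigma$.*

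*For every $\theta>0$ there is $K_\theta>0$ such that the following holds with probability tending to one. For every pairing, all but $\theta n$ of the pairs can communicate simultaneously at rate $K_\theta$.*

*Proof.* Put $L=\sqrt n$. Keep a maximal $\rho$-separated set of nodes and silence the rest. A node is dropped only if it has a neighbor within distance $\rho$. The expected number of nodes with such a neighbor is at most $C\rho^2n$, with $C$ independent of $\rho$.

Moving one node changes this number by a bounded amount, since the isolated nodes are $\rho$-separated. By McDiarmid's inequality, for small $\rho$, at most $\theta n/2$ nodes are dropped with probability tending to one. This affects at most $\theta n$ pairs.

To check (P2), fix $\rho_1\ge\rho$ so large that each ball of radius $\rho_1$ centered on $L\Sigma$ has probability at least $4/n$. Let $p\in L\Sigma$ and $t\in[L^{1/4},L]$. By the area condition, $L\Sigma\cap B(p,t/4)$ contains $m\ge ct^2$ points at mutual distances at least $5\rho_1$.

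The probability that at least half of the $\rho_1$-balls around these points are empty is at most $2^me^{-2m}\le e^{-m}$. Each nonempty ball has a retained node within $2\rho_1$ of its center. These nodes are distinct and lie in $B(p,t/2)$.

A union bound over a unit net of points $p$ and over integer radii gives (P2), with probability tending to one. Now apply Theorem 3.2 to the retained nodes. $\square$

## VI. Discussions on the Model and the Results

### A. What the scheme requires

The nodes can be half-duplex, and any fixed positive power suffices. They need a common carrier phase reference and positions known to a fraction of a wavelength. As in [2], [9], [10], the model is narrowband and ignores shadowing and mutual coupling.

The constant $K_1$ given by the proof is very small. It deteriorates as the node spacing grows relative to $\lambda$, and as the surface becomes flatter. The theorem determines the order of the capacity. It does not say at what size the scheme overtakes multihop.

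With eighth roots of unity, a frame has length $\exp(O(\sqrt n))$. Appendix II reduces this to $\exp(O(\log^4n))$. We do not know whether polynomial length is possible.

### B. Transport capacity

Inequality (2) holds for arbitrary traffic. Together with Theorem 3.2, it shows that the transport capacity of a self-facing network is $\Theta(n^{3/2})$. This is the order obtained if every node sends at constant rate across the whole network.

### C. Other dimensions

The proofs of Theorems 3.1 and 3.2 apply to a $d$-dimensional hypersurface in $\mathbb R^{d+1}$, with amplitude decay $|p-q|^{-d/2}$ and with $t^d$ in (P2). Then $n=\Theta(L^d)$. The cluster size, the number of clusters and the number of sessions are all of order $L^{d/2}$, and the decay in Hörmander's estimate is $L^{-d/2}$. The same counts give capacity $\Theta(n)$. For $d=1$, this covers a ring of nodes in the plane under cylindrical spreading.

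### D. What remains open

Our result does not apply to planar networks. At fixed wavelength and density, [8] rules out linear scaling there. We do not settle whether exactly linear scaling is possible in a planar network with fixed independent phases, or with a shrinking wavelength. Nor do we treat terrains whose relief grows more slowly than their width, which lie between the two regimes.

## VII. Conclusions

A static free-space network with fixed wavelength, density and power can give every user a constant rate, however large it grows. It is enough that its surface face itself. Under that condition the capacity is exactly of order $n$, whereas in the plane it is about $\sqrt n$.

The scheme rests on three ideas:

- using distant nodes as a mirror to carry the traffic needed for local cooperation;
- reflecting twice and reordering time slots, so that every cluster selects its own mirror pattern;
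- turning clusters of order $\sqrt n$ nodes into arrays that all beamform at the same time.

## Appendix I. The Norm of the Channel Between Facing Patches

We use the following theorem of Hörmander [20]; see also [21, Ch. IX, §1].

*Let $\Phi$ be real and smooth on an open subset of $\mathbb R^2\times\mathbb R^2$, and let $A$ be smooth with compact support in that set. Suppose $\det(\partial_s\partial_t\Phi)\ne0$ on the support of $A$. Then, for $\kappa\ge1$, the operator with kernel $A(s,t)e^{-j\kappa\Phi(s,t)}$ has norm at most $C\kappa^{-1}$ on $L^2(\mathbb R^2)$, where $C$ does not depend on $\kappa$.*

*Proof of Lemma 3.1.* Parametrize the surface near $x$ and $y$ by smooth Lipschitz charts $\psi_1,\psi_2$, with $\psi_1(0)=x$ and $\psi_2(0)=y$. Put $\Phi(s,t)=|\psi_1(s)-\psi_2(t)|$.

Let $\Pi$ be the orthogonal projection perpendicular to $x-y$. At $(0,0)$, the mixed Hessian of $\Phi$ is the bilinear form

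$$(\xi,\xi')\mapsto-\frac{\langle\Pi\,d\psi_1\xi,\ \Pi\,d\psi_2\xi'\rangle}{|x-y|}.$$

Since $x$ and $y$ face each other, $\Pi$ is injective on both tangent planes. The form is therefore nondegenerate.

Choose a smooth cutoff $\chi$ that equals one near $(0,0)$ and is compactly supported where $\Phi>0$ and the mixed Hessian is nondegenerate. For small $\delta$, the nodes in the lemma have the form $p=L\psi_1(s_p)$ and $q=L\psi_2(t_q)$, with $\chi(s_p,t_q)=1$. Thus

$$H_{qp}=\frac{\sqrt G}{L}\,\mathcal K(s_p,t_q),\qquad \mathcal K=\chi\,\Phi^{-1}e^{-jkL\Phi}.$$

By (P1), there is $h=c/L$ such that the squares $s_p+[0,h]^2$ are disjoint, and so are the squares $t_q+[0,h]^2$.

Integration by parts in each coordinate gives, for any smooth $F$ on $\mathbb R^2$,

$$F(s)=h^{-2}\sum_{\alpha\in\{0,1\}^2}\int\omega_\alpha(z)\,h^{|\alpha|}\,\partial^\alpha F(s+z)\,dz.$$

Here $\omega_\alpha(z)=\prod_i(z_i/h-1)^{\alpha_i}$ on $[0,h]^2$, and $\omega_\alpha=0$ elsewhere. Note that $|\omega_\alpha|\le1$.

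Given vectors $u$ and $v$, define

$$U_\alpha=\sum_pu_p\,\omega_\alpha(\cdot-s_p),\qquad V_\alpha=\sum_qv_q\,\omega_\alpha(\cdot-t_q).$$

Because the squares are disjoint, $\|U_\alpha\|_2\le h\|u\|$ and $\|V_\alpha\|_2\le h\|v\|$. Applying the identity to $\mathcal K$ in both variables gives

$$v^*Hu=\frac{\sqrt G}{Lh^4}\sum_{\alpha,\alpha'}\iint\overline{V_{\alpha'}(t)}\;h^{|\alpha|+|\alpha'|}\,\partial_s^\alpha\partial_t^{\alpha'}\mathcal K(s,t)\;U_\alpha(s)\,ds\,dt.$$

Each differentiated kernel, with its power of $h$, is a sum of boundedly many terms

$$h^{|\alpha|+|\alpha'|}(kL)^i\,A(s,t)\,e^{-jkL\Phi(s,t)},\qquad i\le|\alpha|+|\alpha'|.$$

The amplitudes $A$ do not depend on $L$ and are supported in the support of $\chi$. The coefficients are bounded, because $hL=c$. By Hörmander's theorem, each kernel has operator norm $O(1/L)$. Hence

$$|v^*Hu|\le\frac{C}{Lh^4}\cdot\frac{h^2}{L}\,\|u\|\,\|v\|=O(1)\,\|u\|\,\|v\|.\qquad\square$$

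## Appendix II. A Smaller Group of Patterns

We construct a group of size $\exp(O(\log^4n))$ that satisfies (M1) and (M2).

Let $r_0$ be $L$ times the distance between the centers of the two patches. The bound on $\delta$ in Lemma 3.1 ensures that

$$\zeta=|q_b-p_a|^2/r_0^2-1$$

satisfies $|\zeta|\le1/2$. Expand $(1+\zeta)^{-1/2}$ to order $N=O(\log n)$ in

$$k\,e_{ab}\cdot\tau_a=k\,r_0^{-1}\,\tau_a\cdot(q_b-p_a)\,(1+\zeta)^{-1/2}.$$

The error is $O(\sqrt L\,2^{-N})$, which we make at most $0.1$. The result is a polynomial $\sum_\alpha c_{a\alpha}y_b^\alpha$ of degree at most $2N+1$ in $y_b=q_b/(DL)\in[-1,1]^3$. It has $J=O(\log^3n)$ monomials, and its coefficients are at most $n^C$ in modulus.

Let $m_\alpha(b)$ be the integer nearest to $Q_1y_b^\alpha$. Let $\mathcal F$ consist of the patterns

$$f_b=\exp\Big(\frac{2\pi j}{Q}\sum_\alpha z_\alpha m_\alpha(b)\Big),\qquad z\in\mathbb Z_Q^J.$$

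Replacing $y_b^\alpha$ by $m_\alpha(b)/Q_1$ changes the polynomial by at most $Jn^C/Q_1$. Rounding each $c_{a\alpha}/Q_1$ to a multiple of $2\pi/Q$ changes it by at most a further $\pi JQ_1/Q$. Take $Q_1$, and then $Q$, to be sufficiently large fixed powers of $n$. Each error is then at most $0.1$, and the total is below $\pi/8$. This proves (M2).

For distinct centers, the integers $m_\alpha(b)$ attached to the linear monomials differ modulo $Q$ in at least one place. Orthogonality of characters gives (M1). Finally, $|\mathcal F|\le Q^J=\exp(O(\log^4n))$. $\square$
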